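\documentclass[10pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\betti}{\beta^{(2)}}
\numberwithin{equation}{section}

\title[Approximation without uniform discreteness]{Approximation of $L^2$-Betti numbers of linear totally disconnected groups without uniform discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

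\begin{document}

\begin{abstract}
We remove the hypothesis of uniform discreteness from the approximation theorem of Petersen, Sauer and Thom for all closed subgroups of products of general linear groups over non-Archimedean local fields. There is no restriction on the characteristic, and the lattices may be non-uniform. For an arbitrary totally disconnected group we identify the error term in the approximation, and we show by example that it can take any non-negative value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorems of L\"uck~\cite{Lu} and Farber~\cite{Fa} compute the $L^2$-Betti numbers of a discrete group from the Betti numbers of its subgroups of finite index. Versions for sequences of lattices were obtained in~\cite{7sam} for semisimple Lie groups and by Petersen, Sauer and Thom~\cite{PST} for totally disconnected groups. Both assume that the sequence is uniformly discrete, which rules out all non-uniform lattices. We show that in the totally disconnected case this assumption is superfluous for linear groups, although it cannot be dropped in general.

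In what follows $G$ is a unimodular, second countable, totally disconnected locally compact group, $\nu$ is a Haar measure on $G$, and $\betti_n(G,\nu)$ is the $L^2$-Betti number defined by Petersen~\cite{Pe}. We write $\beta_n$ for the dimension of rational homology. All local fields are non-Archimedean.

\begin{definition}
A sequence $(\Gamma_i)_{i\in\N}$ of lattices in $G$ is called \emph{Farber} if, for each compact $\Omega\subset G$, a random conjugate of $\Gamma_i$ is disjoint from $\Omega\setminus\{e\}$ with probability tending to~$1$. It is \emph{uniformly discrete} if there is one identity neighbourhood that all conjugates of all $\Gamma_i$ intersect trivially.
\end{definition}

As in~\cite{PST}, a \emph{topological model} of $G$ is a contractible $G$-CW-complex with compact open stabilisers. Suppose that there is one with cocompact $(n+1)$-skeleton. By \cite[Theorem~1.3]{PST}, every Farber sequence then satisfies
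\[
\betti_n(G,\nu)\le\liminf_{i\to\infty}\frac{\beta_n(\Gamma_i)}{\covol_\nu(\Gamma_i)}.
\]
The opposite bound for the upper limit, Kazhdan's inequality, is proved there for uniformly discrete sequences and is left open otherwise. The limit formulas of Gelander and Levit~\cite{GL} and of Carderi~\cite{Ca} for totally disconnected groups concern torsion-free uniform lattices, which form a uniformly discrete family. For locally symmetric manifolds, results without uniform discreteness are due to Ab\'ert, Bergeron, Biringer and Gelander~\cite{ABBG}.

Our main result is proved in Subsection~\ref{sub:main}.

\begin{theorem}\label{thm:main}
Let $G$ be a unimodular closed subgroup of
\[\Lambda\times\GL_N(k_1)\times\dots\times\GL_N(k_r),\]
where $\Lambda$ is a countable discrete group and the $k_j$ are local fields of arbitrary characteristics. Suppose that $G$ has a topological model with cocompact $(n+1)$-skeleton. Then every Farber sequence of lattices in $G$ satisfies
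\[
\lim_{i\to\infty}\frac{\beta_n(\Gamma_i)}{\covol_\nu(\Gamma_i)}=\betti_n(G,\nu).
\]
\end{theorem}

In characteristic zero uniform discreteness is automatic, so the theorem is about positive characteristic. There many simple groups have only non-uniform lattices, and the earlier limit formulas do not apply to them at all.

The next two theorems describe what happens without linearity. If $\Gamma$ acts on $X$, we write $\sing(\Gamma,X)$ for the set of points with non-trivial stabiliser in~$\Gamma$.

\begin{theorem}\label{thm:error}
Let $X$ be a topological model of $G$ with cocompact $(n+1)$-skeleton. Along every Farber sequence,
\[
\frac{\beta_n(\Gamma_i)}{\covol_\nu(\Gamma_i)}=\betti_n(G,\nu)+\frac{\beta_n\bigl(\Gamma_i\bs\sing(\Gamma_i,X)\bigr)}{\covol_\nu(\Gamma_i)}+o(1),
\]
where the two sides may be infinite simultaneously.
\end{theorem}

\begin{theorem}\label{thm:example}
For every prime $p$ and every $n\ge1$ there is a group $G$ with a cocompact topological model such that each element of $[\betti_n(G,\nu),\infty]$ is the limit of $\beta_n(\Gamma_i)/\covol_\nu(\Gamma_i)$ along a Farber sequence of uniform lattices. Moreover, the quotient of $G$ by a discrete normal subgroup is a closed subgroup of $\GL_3(\F_p((t)))$.
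\end{theorem}

So Kazhdan's inequality is false in the generality of~\cite{PST}, and Theorem~\ref{thm:main} does not even extend to groups that are linear modulo a discrete normal subgroup.

The essential case of Theorem~\ref{thm:main} is the semisimple one.

\begin{setup}\label{setup}\normalfont
Let $S=\prod_j S_j$ be a finite, possibly empty, product of groups $S_j=\mathbf S_j(k_j)$, where $\mathbf S_j$ is adjoint, absolutely simple and isotropic over a local field~$k_j$. Let $\cB$ be the product of the Bruhat--Tits buildings and $d=\dim\cB$. Let $S^+=\prod_jS_j^+$ be the image in $S$ of the simply connected cover. Each $S_j^+$ is simple, $S^+$ is closed, and $S/S^+$ is compact and abelian \cite[I.1.5, I.2.3]{Ma}.
\end{setup}

The finite subgroups of lattices in $S$ can be arbitrarily large, so the number of cells of a quotient of $\cB$ is not controlled by its volume. We nevertheless obtain an analogue of Gromov's linear bound~\cite{BGS}.

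\begin{theorem}\label{thm:linear}
There is a constant $\kappa$, depending only on $S$ and its Haar measure, such that $\beta_d(\Gamma)\le\kappa\covol(\Gamma)$ for all lattices $\Gamma<S$.
\end{theorem}

Together with the work of Gelander and Levit on invariant random subgroups, Theorem~\ref{thm:main} has the following consequence.

\begin{theorem}\label{thm:higher}
Suppose that all factors of $S$ have rank at least two. Then every sequence of irreducible lattices $\Gamma_i<S^+$ whose covolumes tend to infinity satisfies
\[\lim_{i\to\infty}\frac{\beta_d(\Gamma_i)}{\covol_\nu(\Gamma_i)}=\betti_d(S^+,\nu).\]
\end{theorem}

In~\cite{GL} this is proved for uniformly discrete sequences of torsion-free lattices. Theorem~\ref{thm:main} also turns the lower bound for Chevalley groups in \cite[Theorem~1.8]{PST} into a limit formula.

The central argument is in Section~\ref{sec:buildings}. Reducing an invariant $d$-cycle on $\cB$ modulo the characteristic, we find in its support a chamber whose stabiliser, up to bounded index, fixes a whole apartment. This step is an instance of Smith theory. For trees it is related to Teitelbaum's description of harmonic cocycles in characteristic~$p$ by their values on stable edges~\cite{Te}. We then count such chambers by moving them to chambers with small stabilisers. The count is modelled on the treatment of stable singular submanifolds by Ballmann, Gromov and Schroeder~\cite{BGS} and Samet~\cite{Sa}. Degrees below $d$ are handled by arithmeticity and the vanishing theorems of Garland, Casselman and Harder. Section~\ref{sec:linear} passes to general linear groups by means of a theorem of Pink, and Section~\ref{sec:examples} contains the proofs of Theorems~\ref{thm:higher} and~\ref{thm:example}.

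\section{Approximation and the singular set}

\subsection{Models and covolumes}
By an \emph{$n$-model} we mean a $\Q$-acyclic $G$-CW-complex $X$ with compact open stabilisers and cocompact $(n+1)$-skeleton. Its rational chain complex is a projective resolution of the trivial module, both for smooth $G$-modules and for any discrete subgroup~$\Gamma$. Hence $\beta_n(\Gamma)=\beta_n(\Gamma\bs X)$, and by \cite[Subsections~4.3 and~4.4]{PST},
\begin{equation}\label{eq:l2}
\betti_n(G,\nu)=\sum_{\sigma}\nu(G_\sigma)^{-1}\langle\Pi\sigma,\sigma\rangle .
\end{equation}
Here $\sigma$ runs through representatives of the orbits of $n$-cells, and $\Pi$ is the orthogonal projection onto the kernel of the Laplacian $\Delta$ on square-summable $n$-chains.

Let $\Gamma$ be a lattice and $\sigma$ a cell. The image of $gG_\sigma$ in $\Gamma\bs G$ has measure $\nu(G_\sigma)/|\Gamma_{g\sigma}|$, so
\begin{equation}\label{eq:mass}
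\sum_{\tau\in\Gamma\bs G\sigma}\frac1{|\Gamma_\tau|}=\frac{\covol_\nu(\Gamma)}{\nu(G_\sigma)}.
\end{equation}

\begin{lemma}\label{lem:quotient}
Let $(\Gamma_i)$ be a Farber sequence and $N\lhd G$ a non-compact closed normal subgroup. If the images of the $\Gamma_i$ in $G/N$ are discrete, then they are lattices of covolume $o(\covol\Gamma_i)$.
\end{lemma}

\begin{proof}
For compatible Haar measures, Weil's integration formula gives
\[\covol(\Gamma_i)=\covol(\Gamma_iN/N)\cdot\covol_N(\Gamma_i\cap N).\]
Since $G$ and $G/N$ contain lattices, they are unimodular, so none of the three terms changes if $\Gamma_i$ is conjugated. Given a compact $\Omega\subset N$, for large $i$ some conjugate of $\Gamma_i$ meets $\Omega^{-1}\Omega$ trivially. The last factor is then at least the measure of~$\Omega$, which can be arbitrarily large.
\end{proof}

\subsection{The error term}
Theorem~\ref{thm:error} is the case $G^0=G$ of the following statement.

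\begin{proposition}\label{prop:error}
Let $X$ be an $n$-model and $G^0\lhd G$ an open normal subgroup. Let $(\Gamma_i)$ be a Farber sequence with covolumes $v_i$. Then
\[
\beta_n(\Gamma_i)=\betti_n(G,\nu)\,v_i+\beta_n\bigl(\Gamma_i\bs\sing(\Gamma_i\cap G^0,X)\bigr)+o(v_i).
\]
\end{proposition}

\begin{proof}
We work in the $(n+1)$-skeleton. The \emph{carrier} of a cell is the smallest subcomplex containing it. It is finite and is fixed by the stabiliser of the cell. Join each cell to the cells of its carrier. The resulting graph has finitely many orbits of edges, hence bounded valency. Call a cell \emph{$R$-good} for $\Gamma_i$ if its $R$-ball in this graph is disjoint from its translates under $\Gamma_i\setminus\{e\}$, and \emph{$R$-bad} otherwise. The elements of $G$ that fail to move a given ball off itself form a compact set. So for fixed $R$ the $R$-bad cells contribute $o(v_i)$ to~\eqref{eq:mass}.

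Let $A_i=\Gamma_i\bs\sing(\Gamma_i\cap G^0,X)$. Let $B_i\subset\Gamma_i\bs X$ be the image of the union of the carriers of all cells $\sigma$ outside this singular set. For such $\sigma$ and any $\tau$ in its carrier,
\[|(\Gamma_i)_\tau|\le[G_\tau:G_\sigma\cap G^0],\]
which is uniformly bounded. By~\eqref{eq:mass}, $B_i$ has $O(v_i)$ cells, of which $o(v_i)$ are $R$-bad. In particular $A_i\cap B_i$ has $o(v_i)$ cells, and the Mayer--Vietoris sequence gives
\[\beta_n(\Gamma_i)=\beta_n(A_i)+\beta_n(B_i)+o(v_i).\]

It remains to apply L\"uck's argument~\cite{Lu} to~$B_i$. The Laplacians $\Delta_i$ on the $n$-chains of $B_i$ are positive semidefinite integer matrices of uniformly bounded norm. If $R$ is large compared with $m$, the diagonal entry of $\Delta_i^m$ at an $R$-good cell equals the corresponding entry of $\Delta^m$. Therefore
\[v_i^{-1}\operatorname{tr}(\Delta_i^m)\longrightarrow\sum_\sigma\nu(G_\sigma)^{-1}\langle\Delta^m\sigma,\sigma\rangle\qquad(m\ge0),\]
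and the normalised spectral measures converge weakly. The product of the non-zero eigenvalues of $\Delta_i$ is a positive integer, so at most $O(v_i)/|\log\varepsilon|$ eigenvalues lie in $(0,\varepsilon)$. Hence the masses at zero converge as well. By~\eqref{eq:l2} this means that $\beta_n(B_i)/v_i\to\betti_n(G,\nu)$.
\end{proof}

\section{Homology of quotients of Bruhat--Tits buildings}\label{sec:buildings}

In this section we use Setup~\ref{setup}. The barycentric subdivision of $\cB$ is a cocompact topological model of~$S$. The word \emph{simplex} refers to this subdivision, while \emph{chamber} and \emph{panel} refer to the original polysimplicial structure. A subscript denotes a pointwise stabiliser. Constants never depend on the lattice.

\subsection{Fixed apartments}
A geodesic in an apartment is \emph{regular} if it is not parallel to a wall. A regular geodesic line lies in exactly one apartment. If a group fixes such a line pointwise, together with a chamber whose interior the line meets, then it preserves that apartment and hence fixes it pointwise.

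\begin{definition}
The \emph{core} $C(P)$ of a finite subgroup $P<S$ is the union of the apartments that $P$ fixes pointwise. Further, we put
\[\rk P=\sum_j\dim_{k_j}\operatorname{span}\{\operatorname{Ad}(\pr_jg)-1\mid g\in P\}.\]
\end{definition}

The number $\rk P$ is at most $l_0=\sum_j(\dim\mathbf S_j)^2$ and vanishes only for the trivial group. As $S$ acts faithfully, only the trivial group has core~$\cB$.

\begin{lemma}\label{lem:core}
There is a constant $D\ge1$ such that the following holds for all finite subgroups $P'\le P$ of~$S$.
\begin{enumerate}
\item[(i)] Any two chambers of $C(P)$ lie in an apartment fixed by $P$. In particular, $C(P)$ is convex.
\item[(ii)] If $C(P')\ne C(P)$, then $\rk P'<\rk P$.
\item[(iii)] If $C(P')\ne C(P)$ and $c$ is a chamber of $C(P)$, then there is a geodesic ray $\rho$ in $C(P')$ such that $\rho(0)$ is within distance $D$ of $c$ and is the nearest point in $C(P)$ to every~$\rho(t)$.
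\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join interior points of the two chambers by a regular segment. Prolong it at each end inside a fixed apartment containing the respective chamber. The result is a local geodesic, hence a regular line, and it is fixed by~$P$.

(ii) The pointwise stabiliser of an apartment is the unique maximal compact subgroup of the centraliser of the corresponding maximal split torus. So $C(P)$ is determined by the centraliser of $P$, and thus by the spans defining $\rk P$.

(iii) By (i), $C(P')$ is gallery connected. So there are adjacent chambers $c_1\subset C(P)$ and $c_2\subset C(P')$ with $c_2\not\subset C(P)$. Take an apartment fixed by $P$ that contains $c$ and $c_1$. Its torus acts cocompactly on it and preserves both cores, since it centralises $P$. After translating, we may assume that $c_1$ lies within a uniformly bounded distance $D$ of~$c$.

Let $\rho$ start at the barycentre of the common panel, enter $c_2$ perpendicularly, and continue in an apartment fixed by $P'$. Near $\rho(0)$, the set $C(P)$ consists of chambers at this panel other than $c_2$. So every direction into $C(P)$ makes an angle at least $\pi/2$ with $\rho$. The assertion follows from (i) and the CAT(0) inequality.
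\end{proof}

\subsection{Reduction modulo the characteristic}
A \emph{top cycle} is a possibly infinite linear combination of oriented chambers whose boundary is zero.

\begin{lemma}\label{lem:smith}
Let $z$ be a top cycle with coefficients in $\F_p$ and $c$ a chamber in its support. If a finite $p$-group $P<S_c$ preserves $z$, then $c\subset C(P)$.
\end{lemma}

\begin{proof}
Let $z^P$ be the restriction of $z$ to the chambers fixed pointwise by $P$, and let $\tau$ be a panel of such a chamber. Orient the chambers at $\tau$ so that they induce the same orientation on $\tau$. They are permuted by $P$, the coefficients of $z$ are constant on orbits, and every non-trivial orbit has cardinality divisible by $p$. A chamber at $\tau$ that is preserved by $P$ is fixed pointwise. Thus $z^P$ is a cycle. In particular, each panel of a chamber in its support belongs to a second chamber in its support.

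In some apartment containing $c$, choose a regular line through the interior of $c$ that avoids all faces of codimension two. Starting from its intersection with $c$, build a path in both directions by continuing straight, at each panel, into a second chamber of the support of $z^P$. The gallery crossed by this path is isometric, preserving types, to the gallery crossed by the chosen line. So the path never meets a face of codimension two and is a regular geodesic line. It is fixed by $P$, and therefore so is its apartment.
\end{proof}

\begin{lemma}\label{lem:support}
There is a constant $M_0$ with the following property. Let $\Gamma<S$ be discrete and let $z\ne0$ be a $\Gamma$-invariant top cycle with integer coefficients. Then there are a chamber $c$ in the support of $z$ and a subgroup $P\le\Gamma_c$ of index at most $M_0$ such that $c\subset C(P)$.
\end{lemma}

\begin{proof}
Group the factors according to the characteristic: $S=\prod_pS_{(p)}$ and $\cB=\prod_p\cB_{(p)}$, where $p$ is zero or a prime. Start with any chamber $c=\prod_pc_p$ in the support, and let $p>0$. Keeping the other coordinates of $c$ fixed, we obtain from $z$ a non-zero top cycle on $\cB_{(p)}$ that is invariant under $\Gamma\cap S_{(p)}$. Divide it by the greatest common divisor of its coefficients, reduce modulo $p$, and replace $c_p$ by a chamber in the support of the reduction. The new $c$ is still in the support of $z$. By Lemma~\ref{lem:smith}, every $p$-subgroup of $\Gamma\cap S_{(p)}$ that fixes $c_p$ fixes an apartment through $c_p$. This property depends only on $c_p$, so we can arrange it for all $p>0$ in turn.

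The group $S_c$ has an open subgroup $K=\prod_pK_p$, with $K_p<S_{(p)}$, such that $K_0$ is torsion-free and $K_p$ is pro-$p$ for $p>0$. Since $S$ is transitive on chambers, the index $M_0$ of $K$ can be chosen independently of $c$. The finite group $P=\Gamma\cap K$ is the product of the $p$-groups $\Gamma\cap K_p$, $p>0$. Hence it fixes an apartment through~$c$.
\end{proof}

\subsection{Counting chambers}
Let $\Gamma<S$ be a lattice. We denote by $E(l,M)$ the set of chambers $c$ such that $\Gamma_c$ is non-trivial and has a subgroup $P$ with
\[[\Gamma_c:P]\le M,\qquad \rk P\le l,\qquad c\subset C(P).\]
Thus $E(0,M)$ consists of the chambers with $1<|\Gamma_c|\le M$.

\begin{lemma}\label{lem:descent}
For all $l\ge1$ and $M\ge1$ there are constants $M'$ and $\kappa$ such that
\[|\Gamma\bs E(l,M)|\le\kappa\,|\Gamma\bs E(l-1,M')|.\]
\end{lemma}

\begin{proof}
Choose $Q$ such that $[S_a:S_a\cap S_b]\le Q$ whenever $a$ and $b$ are points or chambers at distance at most $D$. Put
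\[M_1=QM,\qquad L=Q^2M_1,\qquad M'=QLM_1.\]
For $y\in\cB$, let $C_y$ be the union of the cores of the subgroups of index at most $M_1$ in $\Gamma_y$. This set depends only on the open simplex containing $y$, and it does so $\Gamma$-equivariantly.

Let $c\in E(l,M)$, with subgroup $P$, and assume that $c\notin E(l-1,M')$. Then $P$ is non-trivial. Put $C=C(P)$, and choose $P'\le P$ of maximal order subject to $C(P')\ne C$. By Lemma~\ref{lem:core}(ii) and our assumption, $[P:P']>L$. Take a ray $\rho$ as in Lemma~\ref{lem:core}(iii), and for integers $t\ge0$ put $y_t=\rho(t)$ and $P_t=P\cap\Gamma_{y_t}$. Then
\[P=P_0\ge P_1\ge\dots\ge P',\qquad[P_t:P_{t+1}]\le Q,\qquad[\Gamma_{y_0}:P]\le M_1.\]
Call $t$ \emph{early} if $[P_t:P']>L$. The early times form an initial segment containing~$0$. If $t$ is early, every subgroup of index at most $L$ in $P_t$ has larger order than $P'$ and therefore has core~$C$.

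We claim that for early $t$,
\begin{equation}\label{eq:early}
\Gamma_{y_t}\le\Gamma_{y_0},\qquad[\Gamma_{y_t}:P_t]\le M_1,\qquad C_{y_t}=C.
\end{equation}
The first two assertions hold for $t=0$. If they hold for $t-1$, then
\[|\Gamma_{y_t}|\le Q|\Gamma_{y_{t-1}}|\le QM_1|P_{t-1}|\le L|P_t|.\]
So for $\gamma\in\Gamma_{y_t}$ the group $P_t\cap\gamma P_t\gamma^{-1}$ has index at most $L$ in both $P_t$ and $\gamma P_t\gamma^{-1}$. Its core equals both $C$ and $\gamma C$. Thus $\gamma$ preserves $C$, and it fixes the projection $y_0$ of $y_t$ to $C$. This gives the first assertion, and the second follows from $[\Gamma_{y_0}:P]\le M_1$. Finally, a subgroup $H$ of index at most $M_1$ in $\Gamma_{y_t}$ satisfies $C(H)\subset C(H\cap P_t)=C$, with equality for $H=P_t$. This proves~\eqref{eq:early}.

Suppose that every $t$ is early. Then the groups $\Gamma_{y_t}$ have bounded order, so by~\eqref{eq:mass} the points $y_t$ lie in finitely many $\Gamma$-orbits of simplices. This contradicts $\operatorname{dist}(y_t,C_{y_t})=t$. Hence there is a last early time $t$, and $[P_t:P']\le QL$. Choose a chamber $c'\subset C(P')$ containing $y_t$. Then
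\[[\Gamma_{c'}:P']\le[\Gamma_{y_t}:P']\le M',\qquad|\Gamma_{c'}|\ge|P_t|/Q>1,\]
so $c'\in E(l-1,M')$.

It remains to recover $c$ from $c'$. By~\eqref{eq:early} there is an open simplex $\sigma\subset c'$ such that $C_y$, for $y\in\sigma$, is non-empty and convex, and $c$ lies within distance $D$ of the projection of $\sigma$ to $C_y$. There are boundedly many choices for $\sigma$, and projections do not increase diameters. So $c$ belongs to a set of boundedly many chambers that depends equivariantly on $c'$. This proves the lemma.
\end{proof}

Let $s(\Gamma)$ be the sum of $|\Gamma_c|^{-1}$ over the orbits of chambers with $\Gamma_c\ne1$. By~\eqref{eq:mass}, the same sum over all orbits of chambers is $O(\covol\Gamma)$, and $s(\Gamma_i)=o(\covol\Gamma_i)$ along a Farber sequence. The next result contains Theorem~\ref{thm:linear}.

\begin{proposition}\label{prop:top}
There is a constant $\kappa$ such that every lattice $\Gamma<S$ satisfies
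\[\beta_d\bigl(\Gamma\bs\sing(\Gamma,\cB)\bigr)\le\kappa\,s(\Gamma)\qquad\text{and}\qquad\beta_d(\Gamma)\le\kappa\covol(\Gamma).\]
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:descent} $l_0$ times, we find constants $\kappa'$ and $M''$ with
\[|\Gamma\bs E(l_0,M_0)|\le\kappa'|\Gamma\bs E(0,M'')|\le\kappa'M''s(\Gamma).\]
The transfer $\Gamma\sigma\mapsto\sum_{\gamma\in\Gamma}\gamma\sigma$ embeds $H_d(\Gamma\bs\cB;\Q)$ into the space of $\Gamma$-invariant top cycles, and every element of the image has bounded denominators. By Lemma~\ref{lem:support}, such an element is determined by its coefficients on $E(l_0,M_0)$ and on the chambers with trivial stabiliser. The latter form $O(\covol\Gamma)$ orbits, and their coefficients vanish for cycles in $\Gamma\bs\sing(\Gamma,\cB)$. Both estimates follow.
\end{proof}

\subsection{Degrees below the dimension}
For a set $J$ of factors, let $S_J$ be their product and $d_J$ the dimension of its building. A lattice $\Gamma$ is \emph{irreducible} if $(\Gamma\cap S_J)(\Gamma\cap S_{J^c})$ has infinite index in $\Gamma$ for every non-empty proper~$J$.

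\begin{theorem}[Garland, Casselman~\cite{Cas}, Harder~\cite{Ha77}]\label{thm:vanishing}
If $\Gamma<S$ is an irreducible lattice, then $\beta_q(\Gamma)=0$ for $0<q<d$.
\end{theorem}

In this form the theorem also depends on arithmeticity, and we need it for arithmetic groups that are not assumed to be congruence subgroups. We therefore include a proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:lower}
There is a constant $\kappa$ such that every lattice $\Gamma<S$ satisfies
\[\beta_q(\Gamma)\le\kappa\sum_J\covol(\pr_J\Gamma),\]
where $J$ runs through the sets of factors for which $d_J=q$ and $\pr_J\Gamma$ is discrete.
\end{lemma}

\begin{proof}
Partition the factors into blocks $I$ such that the groups $\Gamma\cap S_I$ are irreducible lattices whose product has finite index in $\Gamma$. By transfer, the K\"unneth formula and Theorem~\ref{thm:vanishing}, $H_q(\Gamma;\Q)$ is the direct sum of the spaces of coinvariants
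\[\Bigl(\bigotimes_{I\subset J}H_{d_I}(\Gamma\cap S_I;\Q)\Bigr)_\Gamma,\]
where $J$ is a union of blocks with $d_J=q$. The group $\pr_J\Gamma$ is a finite extension of $\prod_{I\subset J}(\Gamma\cap S_I)$. So it is a lattice, and the displayed space is $H_{d_J}(\pr_J\Gamma;\Q)$. Now apply Proposition~\ref{prop:top} to~$S_J$.
\end{proof}

\begin{proposition}\label{prop:semisimple}
For every Farber sequence $(\Gamma_i)$ in $S$ and every $q$,
\[\beta_q\bigl(\Gamma_i\bs\sing(\Gamma_i,\cB)\bigr)=o(\covol\Gamma_i).\]
\end{proposition}

\begin{proof}
For $q=d$ use Proposition~\ref{prop:top}. For $q<d$ the projections in Lemma~\ref{lem:lower} have non-compact kernels. Lemma~\ref{lem:quotient}, applied along the subsequence on which a given $J$ occurs, yields $\beta_q(\Gamma_i)=o(\covol\Gamma_i)$. The claim follows from Proposition~\ref{prop:error}.
\end{proof}

\section{Linear totally disconnected groups}\label{sec:linear}

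In this section $G$ is as in Theorem~\ref{thm:main}. A locally compact group is \emph{locally elliptic} if every compact subset lies in a compact subgroup. This property passes to closed subgroups and to extensions.

\subsection{The semisimple subquotient}
We use the following result, in which a tilde denotes the simply connected cover.

\begin{theorem}[Pink {\cite[Theorem~0.2]{Pi}}]\label{thm:pink}
Let $F$ be a finite product of local fields and $\mathbf L$ a fibrewise absolutely simple adjoint group over $F$. Let $K<\mathbf L(F)$ be compact and Zariski dense in each fibre. Then there are a semisimple closed subring $E\subset F$ over which $F$ is finite, a fibrewise absolutely simple adjoint group $\mathbf M$ over $E$, and an isogeny $\varphi\colon\mathbf M\times_EF\to\mathbf L$ with nowhere vanishing derivative, with the following properties. The group $K$ lies in $\varphi(\mathbf M(E))$, and the closed subgroup of $\widetilde{\mathbf L}(F)$ generated by the canonical lifts of the commutators of $K$ is the image of an open subgroup of $\widetilde{\mathbf M}(E)$. The ring $E$ is unique, and $(\mathbf M,\varphi)$ is unique up to unique isomorphism.
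\end{theorem}

By~\cite{Ri}, the closed commutator subgroup of a compact open subgroup of $\widetilde{\mathbf M}(E)$ is open. So the triple $(E,\mathbf M,\varphi)$ does not change if $K$ is replaced by an open subgroup. The next proposition is a variant of the structure theorem that Caprace and Stulemeijer~\cite{CS} derived from Pink's work.

\begin{proposition}\label{prop:structure}
There are an open normal subgroup $G^0\lhd G$, a group $S$ as in Setup~\ref{setup}, and a continuous homomorphism $\pi\colon G^0\to S$ such that $W=\ker\pi$ is locally elliptic and $\pi(G^0)$ is a closed subgroup containing $S^+$. The action of $G^0$ on $\cB$ extends to a cellular action of~$G$.
\end{proposition}

\begin{proof}
Choose a compact open subgroup $U$ with trivial image in $\Lambda$, so small that the Zariski closures $\mathbf H_j$ of its images in $\GL_N(k_j)$ do not change when $U$ is shrunk. The groups $\mathbf H_j$ are connected, and they are normalised by $G$ because $G$ commensurates $U$. After finite extensions of the fields, we may assume that the unipotent radical $\mathbf U_j$ of $\mathbf H_j$ is defined over $k_j$ and that $\mathbf H_j/\mathbf U_j$ is split. Let $\mathbf T_j$ be the maximal toral quotient and $\mathbf L_j$ the adjoint quotient of $\mathbf H_j/\mathbf U_j$.

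The determinants of the composition factors of the $\mathbf H_j$-module $k_j^N$ span the rational character space of $\mathbf T_j$, and $G$ permutes them. So an open subgroup $G'$ of finite index in $G$, containing $U$, acts trivially on each $\mathbf T_j$ and by inner automorphisms on each $\mathbf L_j$. We obtain a continuous homomorphism $\psi\colon G'\to\prod_j\mathbf L_j(k_j)$.

Apply Theorem~\ref{thm:pink} to $\psi(U)$, with one fibre for each simple factor of each $\mathbf L_j$. For $g\in G'$, both $\varphi$ and its conjugate by $\psi(g)$ serve for $\psi(U\cap gUg^{-1})$. By uniqueness, they differ by an $E$-automorphism of $\mathbf M$. This defines an action of $G'$ on $\mathbf M$ in which $U$ acts by inner automorphisms. The outer automorphism group is finite. After shrinking $G'$ and $U$, we may therefore assume that $G'$ is open, normal and of finite index in $G$, that $U\le G'$, and that $\psi=\varphi\circ\theta$ for a homomorphism $\theta\colon G'\to\mathbf M(E)$. The map $\theta$ is continuous because $\varphi$ is injective and proper on $\mathbf M(E)$. Moreover, $\theta(U)$ contains the image of an open subgroup of $\widetilde{\mathbf M}(E)$.

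Let $G^0$ be the normal closure of $U$ in $G$. It is generated by the $G'$-conjugates of finitely many compact groups. Consequently:
\begin{itemize}
\item[$(*)$] A continuous homomorphism from $G^0$ to an abelian group that is invariant under conjugation by $G'$ has compact image.
\end{itemize}
Let $S$ be the product of those simple factors $S_a$ of $\mathbf M(E)$ in which $G^0$ has unbounded image, and let $\pi$ be the induced map. The group $\theta(G^0)\cap S_a^+$ is open in $S_a^+$ and has unbounded normaliser in $S_a$. A proper open subgroup of $S_a^+$ is compact \cite[Theorem~(T)]{Pr}. Its fixed set in the building is then non-empty and bounded, so its normaliser is bounded. Hence $S_a^+\le\theta(G^0)$. Thus $\pi(G^0)$ contains $S^+$, and it is closed by $(*)$ applied to $G^0\to S/S^+$.

By construction $W$ has bounded image in each $\mathbf L_j(k_j)$, and by $(*)$ the same holds in $\mathbf T_j(k_j)$. The isogeny $\mathbf H_j/\mathbf U_j\to\mathbf T_j\times\mathbf L_j$ is proper on rational points. So $W$ acts through a bounded group on each composition factor of $k_j^N$. It is therefore a closed subgroup of a product of block triangular groups with compact diagonal blocks. Such groups are locally elliptic.

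Every non-trivial subgroup of $S$ normalised by $S^+$ contains some $S_a^+$. So $W$ is the largest closed normal locally elliptic subgroup of $G^0$, and it is normal in $G$. By the open mapping theorem $G^0/W\cong\pi(G^0)$. Thus $G$ acts by topological automorphisms on $S^+$, the commutator subgroup of $\pi(G^0)$. Such automorphisms permute the parahoric subgroups (see \cite[I.1.8]{Ma}), which gives the action on~$\cB$.
\end{proof}

The following is an analogue of Auslander's theorem on projections of lattices.

\begin{lemma}\label{lem:auslander}
If $\Gamma$ is a lattice in $G^0$, then $\pi(\Gamma)$ is a lattice in~$S$.
\end{lemma}

\begin{proof}
Let $K=\prod_aK_a<S$ be a compact open subgroup, so small that all torsion elements of each $K_a$ are unipotent. The group $\pi^{-1}(K)$ is locally elliptic, so its discrete subgroups are locally finite. Hence the Zariski closure of $\pr_a(\pi(\Gamma)\cap K)$ is unipotent. For small $K$ this closure is independent of $K$, and is then normalised by $\pr_a\pi(\Gamma)$. The closure of $\pi(\Gamma)$ has finite covolume in $S$, so $\pr_a\pi(\Gamma)$ is Zariski dense by the Borel density theorem \cite[II.4.4]{Ma}. The unipotent group is therefore trivial for each $a$, and $\pi(\Gamma)\cap K=1$.
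\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}
Let $X$ be the given model and put $Z=G^0\bs X$. The discrete group $G/G^0$ acts on $Z$ with finite stabilisers and cocompact $(n+1)$-skeleton.

We claim that $Z$ is $\Q$-acyclic. The stabilisers of $G^0$ on $\cB$ are directed unions of compact open subgroups. So the rational chain groups of $\cB$ are directed colimits of projective smooth $G^0$-modules, and the chain complexes of $X$ and of $\cB$ both compute the derived coinvariants of~$\Q$. Hence $H_*(Z;\Q)=H_*(G^0\bs\cB;\Q)$. The claim follows because $G^0\bs\cB$ is the quotient of a chamber by a finite group. Consequently $\cB\times Z$, with the diagonal action, is an $n$-model of~$G$.

Put $\Gamma_i^0=\Gamma_i\cap G^0$ and $\bar\Gamma_i=\pi(\Gamma_i^0)$. These are lattices in $G^0$ and, by Lemma~\ref{lem:auslander}, in $S$. The covolumes $v_i$ of $\Gamma_i$ and $v_i^0$ of $\Gamma_i^0$ are related by $v_i=[G:\Gamma_iG^0]\,v_i^0$.

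The space $G/\Gamma_i$ is a union of $G^0$-orbits $G^0/g\Gamma_i^0g^{-1}$ of equal measure. Choose compact open sets $\Omega_i$ exhausting $G^0$ so slowly that the probability of a random conjugate of $\Gamma_i$ meeting $\Omega_i\setminus\{e\}$ tends to zero. For each $i$, pick an orbit on which this probability is at most the average. After conjugating the $\Gamma_i$ accordingly, $(\Gamma_i^0)$ is a Farber sequence in~$G^0$.

Let $A\subset\cB$ be a $\Gamma_i$-invariant subcomplex. Filter $\Gamma_i\bs(A\times Z)$ by the skeleta of $Z$. In the resulting spectral sequence, the orbit of a cell $z$ of $Z$ contributes the homology of $(\Gamma_i)_z\bs A$, which is the quotient of $\bar\Gamma_i\bs A$ by a finite group. There are $O([G:\Gamma_iG^0])$ orbits of cells of dimension at most $n$. Hence, for some constant~$\kappa$,
\begin{equation}\label{eq:fibre}
\frac{\beta_n\bigl(\Gamma_i\bs(A\times Z)\bigr)}{v_i}\le\kappa\sum_q\frac{\beta_q(\bar\Gamma_i\bs A)}{v_i^0}.
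\end{equation}

Suppose first that $W$ is compact. Then $\Gamma_i\cap W=1$ for large $i$. Since $\pi$ is proper with cocompact image, $(\bar\Gamma_i)$ is a Farber sequence in $S$. For $A=\sing(\bar\Gamma_i,\cB)$ we have $\sing(\Gamma_i^0,\cB\times Z)=A\times Z$, and the right-hand side of~\eqref{eq:fibre} tends to zero by Proposition~\ref{prop:semisimple}. The theorem now follows from Proposition~\ref{prop:error}.

Suppose next that $W$ is not compact. For every set $J$ of factors, $\pr_J\circ\pi$ has non-compact kernel and closed cocompact normal image. Lemmas~\ref{lem:lower} and~\ref{lem:quotient} give $\beta_q(\bar\Gamma_i)=o(v_i^0)$ for all $q$. Taking $A=\cB$ in~\eqref{eq:fibre}, we get $\beta_n(\Gamma_i)=o(v_i)$. Proposition~\ref{prop:error} then forces $\betti_n(G,\nu)=0$, so the theorem holds in this case too.\qed

\section{Applications and counterexamples}\label{sec:examples}

\subsection{Lattices in higher rank}
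A sequence of lattices converges to the trivial invariant random subgroup if and only if, for every compact $\Omega$ not containing $e$, a random conjugate meets $\Omega$ with probability tending to zero \cite[Lemma~A.1]{PST}. Over a single field of good characteristic, the next lemma follows from the weak uniform discreteness proved by Gelander, Levit and Margulis~\cite{GLM}. Our argument is borrowed from Furstenberg's proof of the Borel density theorem~\cite{Fu}.

\begin{lemma}\label{lem:irs}
A sequence of lattices in $S^+$ that converges to the trivial invariant random subgroup is Farber.
\end{lemma}

\begin{proof}
Let $H_i$ be a random conjugate of the $i$-th lattice. Let $K=\prod_jK_j<S^+$ be compact and open, with $K_j$ torsion-free in characteristic zero and pro-$p$ in characteristic $p$. We have to show that $H_i\cap K=1$ with probability tending to~$1$. Otherwise there is a $j$, with $k_j$ of characteristic $p>0$, such that along a subsequence $\pr_j(H_i\cap K)$ is a non-trivial finite $p$-group with probability bounded away from zero.

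Let $V$ be a non-trivial composition factor of the adjoint representation of $S_j^+$. It is faithful, so on this event the fixed space $V^{H_i\cap K}$ is proper and non-zero. For each $g\in S^+$ we have $H_i\cap K=H_i\cap g^{-1}Kg$ with probability tending to $1$. Hence any weak limit of the distributions of $V^{H_i\cap K}$ is invariant. We obtain a non-zero finite $S_j^+$-invariant measure on the space of proper non-zero subspaces of~$V$.

Let $\varpi$ be a uniformiser of $k_j$ and $\lambda$ a $k_j$-cocharacter of $\widetilde{\mathbf S}_j$. The recurrent points of $\lambda(\varpi)$ on a Grassmannian are fixed points. By Poincar\'e recurrence, $\lambda(\varpi)$ fixes the support of the measure pointwise. These elements generate the simple group $S_j^+$, which contradicts the irreducibility of~$V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The simply connected cover of $S^+$ has property~(T). By \cite[Theorem~1.1]{GL}, every accumulation point of the invariant random subgroups defined by the preimages of the $\Gamma_i$ is a central subgroup. So $(\Gamma_i)$ converges to the trivial invariant random subgroup of $S^+$. Now apply Lemma~\ref{lem:irs} and Theorem~\ref{thm:main}.
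\end{proof}

\subsection{Failure of Kazhdan's inequality}
We prove Theorem~\ref{thm:example}. The group is an analogue in characteristic $p$ of the commensurating HNN extensions studied by Leary and Minasyan~\cite{LM}.

Let $k=\F_p((t))$, $U=\F_p[[t]]^2$ and $a=\operatorname{diag}(t,t^{-1})$. The subgroups $U_1=U\cap a^{-1}U$ and $U_2=aU_1$ both have index $p$ in $U$. Put
\[G=\langle U,s\mid sus^{-1}=au\text{ for }u\in U_1\rangle,\]
with the topology in which $U$ is a compact open subgroup. Then $G$ is unimodular, and we normalise $\nu(U)=1$. The $2p$-regular Bass--Serre tree $T$ is a cocompact topological model, and the Euler characteristic gives $\betti_1(G,\nu)=p-1$. The natural surjection from $G$ onto $k^2\rtimes\langle a\rangle<\GL_3(k)$ is injective on $U$, so its kernel is discrete.

For $i\ge1$ define the finite groups
\[F=\{(x,x)\mid x\in\F_pt+\dots+\F_pt^i\},\qquad F_j=a^jF\cap U,\qquad D_j=F_j\cap U_1.\]
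Then $aD_j=F_{j+1}\cap U_2$, and $F_j=0$ for $|j|>i$. Let $\Omega_j$ be a disjoint union of $|F_j|$ copies of $U/F_j$. It has measure $1$. As a $U_1$-space, $\Omega_j$ consists of $p|D_j|$ copies of $U_1/D_j$. As a $U_2$-space, $\Omega_{j+1}$ consists of equally many copies of $U_2/aD_j$. So there are homeomorphisms $s\colon\Omega_j\to\Omega_{j+1}$ with $s(u\omega)=(au)s(\omega)$ for $u\in U_1$.

Given $m>2i+1$, take the union of the $\Omega_j$ for $-i-1\le j\le m-i-1$ and identify the first and the last, which are both copies of $U$. We obtain a continuous action of $G$ on a compact space. It is transitive, because powers of $s$ move every point into this copy of $U$. The stabiliser $\Gamma$ of a point is a uniform lattice of covolume $m$. The vertices and edges of $\Gamma\bs T$ correspond to the orbits of $U$ and of $U_1$, respectively. Hence
\begin{equation}\label{eq:count}
\beta_1(\Gamma)-1=(p-1)(m-2i-1)+c_i,\qquad c_i=\sum_{|j|\le i}\bigl(p|D_j|-|F_j|\bigr).
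\end{equation}
All summands are non-negative and $D_0=F_0=F$, so $c_i\ge p^i$. Given $\lambda\in[0,\infty]$, we can therefore choose $m=m_i$ such that $i/m_i\to0$ and $c_i/m_i\to\lambda$.

The graph $\Gamma\bs T$ has a finite connected cover of girth greater than $i$. Let $\Gamma_i$ be the preimage of the corresponding subgroup under $\Gamma\to\pi_1(\Gamma\bs T)$. It has the same vertex stabilisers as $\Gamma$ and the same value of $(\beta_1-1)/\covol_\nu$. By~\eqref{eq:count},
\[\lim_{i\to\infty}\frac{\beta_1(\Gamma_i)}{\covol_\nu(\Gamma_i)}=p-1+\lambda.\]

It remains to check the Farber condition. Suppose that $\gamma\in\Gamma_i\setminus\{e\}$ moves a vertex $x$ by at most $R\le i$. The closed path in $\Gamma_i\bs T$ defined by $[x,\gamma x]$ is constant or backtracks. In both cases some vertex of $[x,\gamma x]$ has a non-trivial stabiliser. So $x$ lies over an $\Omega_j$ with $j$ at distance at most $i+R$ from $0$ modulo $m_i$. This event has probability at most $(2i+2R+1)/m_i$, which tends to zero for fixed~$R$.

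This proves the theorem for $n=1$. For general $n$, let $\Phi$ be a free group of rank two with a residual chain $(\Phi_i)$, and apply the K\"unneth formula to the lattices $\Gamma_i\times\Phi_i^{n-1}$ in $G\times\Phi^{n-1}$.\qed

\appendix

\section{Vanishing below the rank}\label{app}

We prove Theorem~\ref{thm:vanishing} along the lines of~\cite{Ha77}, by comparison with square-integrable cohomology.

We may assume that $d\ge2$. Then $\Gamma$ is arithmetic by the work of Margulis \cite[Chapter~IX]{Ma}, Venkataramana~\cite{Ve} and Raghunathan~\cite{Ra}. By transfer we may pass to a subgroup of finite index. So we may assume that $\Gamma$ has finite index in $\mathbf G(\mathcal O_\Sigma)$. Here $\mathbf G$ is a simply connected, absolutely almost simple group over a global field $F$, compact at all Archimedean places, and $\Sigma$ is a finite set of places at which the ranks of $\mathbf G$ are positive and add up to $d$. For an $F$-group $\mathbf H$, write $H_\Sigma=\prod_{v\in\Sigma}\mathbf H(F_v)$. We now let $\cB$ denote the subdivided building of~$G_\Sigma$.

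\begin{lemma}\label{lem:bounded}
Every class in $H^q(\Gamma;\C)$ is represented by a bounded $\Gamma$-invariant cocycle on~$\cB$.
\end{lemma}

\begin{proof}
This is clear if $\Gamma$ is uniform. Otherwise $F$ is a function field and $\mathbf G$ is $F$-isotropic. We recall Harder's reduction theory \cite{Ha69}; see also~\cite{BKW}. All parabolic subgroups are defined over~$F$.

For a maximal parabolic $\mathbf Q$, let $\chi_{\mathbf Q}$ be the determinant of its action on the Lie algebra of its unipotent radical. There is a $\Gamma$-equivariant family of uniformly Lipschitz functions $b_{\mathbf Q}\colon\cB\to\R$ such that
\[b_{\mathbf Q}(gx)=b_{\mathbf Q}(x)+\log|\chi_{\mathbf Q}(g)|\qquad(g\in Q_\Sigma).\]
If $\mathbf P$ is a minimal parabolic, the $\chi_{\mathbf Q}$ with $\mathbf Q\supset\mathbf P$ form a basis of its rational character space. Extending $\chi_{\mathbf Q}\mapsto b_{\mathbf Q}$ linearly gives a function $b_{\mathbf P,\alpha}$ for each simple root $\alpha$. One says that $\mathbf P$ \emph{$r$-reduces} $x$ if $b_{\mathbf P,\alpha}(x)\ge r$ for all $\alpha$. Then the following hold.
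\begin{enumerate}
\item There is an $r_0$ such that every point is $r_0$-reduced by some $\mathbf P$.
\item For every $r$ there is an $R$ with this property: if $\mathbf P$ and $\mathbf P'$ both $r$-reduce $x$ and $b_{\mathbf P,\alpha}(x)\ge R$, then $\mathbf P'$ lies in the maximal parabolic containing $\mathbf P$ whose Levi factor omits~$\alpha$.
\item For every $B$, there are finitely many $\Gamma$-orbits of pairs $(\mathbf P,x)$, with $x$ a vertex, such that $|b_{\mathbf P,\alpha}(x)|\le B$ for all~$\alpha$.
\end{enumerate}
Statement (3) combines the finiteness of $\Gamma\bs\mathbf G(F)/\mathbf P(F)$ with the compactness criterion for~$\mathbf P$.

Fix a uniformiser $\varpi$ at one place in $\Sigma$. For a parabolic $\mathbf Q$, let $E_{\mathbf Q}$ be the group generated by $R_u(\mathbf Q)_\Sigma$ and the elements $\lambda(\varpi)$, where $\lambda$ is an $F$-cocharacter of the radical of $\mathbf Q$. If $\mathbf P\subset\mathbf Q$, then $E_{\mathbf Q}\le E_{\mathbf P}$. Let $\mathcal C$ be the $\Gamma$-set of pairs $(\mathbf P,E_{\mathbf P}x)$, with $\mathbf P$ minimal and $x$ a vertex. The stabiliser of such a pair preserves the functions $b_{\mathbf P,\alpha}$, so it lies in the locally elliptic group $R_u(\mathbf P)_\Sigma\cdot(P_\Sigma)_x$. It is therefore locally finite. Thus $\C[\mathcal C^{*+1}]$ is a flat resolution of $\C$, and the invariant cochains on $\mathcal C$ compute $H^*(\Gamma;\C)$.

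For each vertex $x$ choose, equivariantly, a finitely supported probability measure $\mu_x$ on the pairs $(\mathbf P,E_{\mathbf P}x)$ such that $\mathbf P$ $r_0$-reduces $x$. The map
\[(x_0,\dots,x_q)\mapsto\mu_{x_0}\otimes\dots\otimes\mu_{x_q}\]
is an equivariant chain map between resolutions. So every class is represented on $\cB$ by the pull-back of an invariant function on $\mathcal C^{q+1}$. It suffices to show that only finitely many $\Gamma$-orbits of tuples $(\mathbf P_j,E_{\mathbf P_j}x_j)_{0\le j\le q}$ occur in the supports of these product measures.

For such a tuple, each $\mathbf P_j$ $r$-reduces all of $x_0,\dots,x_q$, with a uniform $r$. Let $\mathbf Q$ be the parabolic generated by the $\mathbf P_j$, possibly $\mathbf G$. By (2), $b_{\mathbf P_j,\alpha}(x_j)\in[r,R]$ for the simple roots $\alpha$ of the Levi factor of $\mathbf Q$. These functions are invariant under $E_{\mathbf Q}$. On the other hand, $E_{\mathbf Q}$ shifts the functions $b_{\mathbf Q'}$, for maximal $\mathbf Q'\supset\mathbf Q$, by a lattice of full rank. So there is a $g\in E_{\mathbf Q}$ for which all $b_{\mathbf P_j,\alpha}(gx_j)$ are uniformly bounded. Replacing each $x_j$ by $gx_j$ does not change the tuple.

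By (3), $gx_0$ lies in one of finitely many orbits, and hence so does the simplex $(gx_0,\dots,gx_q)$. Since vertex stabilisers are finite, (3) also leaves only finitely many choices of the $\mathbf P_j$ for a given simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Consider the $\Gamma$-invariant cochains on $\cB$ that are square-summable on $\Gamma\bs\cB$ with weights $|\Gamma_\sigma|^{-1}$. They include the bounded ones by~\eqref{eq:mass}, and they compute the continuous cohomology of $G_\Sigma$ with coefficients in $L^2(\Gamma\bs G_\Sigma)$.

By Casselman's theorem (\cite{Cas}, \cite[Chapter~XI]{BW}) and the K\"unneth formula, an irreducible unitary representation of $G_\Sigma$ with cohomology in degree $q$ is a tensor product of trivial and Steinberg representations, the ranks of the Steinberg factors adding up to $q$. For $0<q<d$ each of these finitely many representations is non-trivial, but trivial on some factor. By strong approximation it is not contained in $L^2(\Gamma\bs G_\Sigma)$. Decomposing this space as a direct integral, we see that the reduced cohomology vanishes in degree~$q$.

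So every bounded invariant $q$-cocycle is a pointwise limit of coboundaries of invariant cochains, and it vanishes on all cycles of $\Gamma\bs\cB$. Lemma~\ref{lem:bounded} completes the proof.
\end{proof}

\end{document}
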